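\documentclass[notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Mass bounds for full-charm and full-bottom pentaquark states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions for the full-bottom pentaquark spread over about 2~GeV, and
variational calculations limit its mass only from above. We derive lower
bounds that hold for every color configuration and every spin-parity. For
color-exchange forces, the $QQQQ\bar Q$ energy is bounded below by the energy
of an Abelian four-body molecule plus half that of a meson. In the
heavy-quark limit of QCD, the lowest $J^P=\frac32^-$ level then satisfies
$\frac12M_\Omega+\frac74M_{Q\bar Q}<M_P\le M_\Omega+M_{Q\bar Q}$, where
$\Omega$ is the $QQQ$ baryon. The binding energy is below
$\frac{2}{21}\alpha_s^2m_Q$. The only numerical input to these inequalities
is the known energy of the positronium molecule. With spin-averaged physical
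masses, the leading-order intervals are $7767$--$7862$~MeV for charm and
$23712$--$23811$~MeV for bottom. For the complete AL1 quark model, including
confinement and the hyperfine force, we obtain $M(bbbb\bar b)>23.44$~GeV.
This is more than $1.4$~GeV above the QCD sum rule value $21982\pm144$~MeV.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

QCD allows color-singlet hadrons other than ordinary mesons and baryons, and
many candidates have been found since the discovery of the
$X(3872)$~\cite{Belle}. They include the hidden-charm
pentaquarks~\cite{LHCbP} and the structures in the di-$J/\psi$
spectrum~\cite{LHCbT}. The latter have drawn attention to pentaquarks made
only of heavy quarks, $cccc\bar c$ and $bbbb\bar b$.

These systems have been studied with several methods. Using QCD sum rules,
Azizi, Sarac and Sundu~\cite{Azizi} obtained $7628\pm112$~MeV and
$21982\pm144$~MeV for $J^P=\frac32^-$, in agreement with Ref.~\cite{Zhang}.
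Their bottom state would lie $1.8$~GeV below the $\Omega_{bbb}\eta_b$
threshold. Other sum rule analyses are given in Refs.~\cite{Wang,Ozdem}, and
the more recent one finds that the extracted $cccc\bar c$ masses follow the
continuum threshold. Quark models place the states near or above the
baryon--meson threshold~\cite{An,Yan,Liang,Gordillo}. The most complete
five-body calculations use Green's function Monte Carlo in potential NRQCD
(pNRQCD)~\cite{AGW} and neural-network wave functions in the AL1
model~\cite{Song}. Neither finds a bound state.

The energies from these five-body calculations are variational upper bounds.
They cannot exclude a lower state that the trial functions miss. The analytic
argument against binding in Ref.~\cite{AGW} concerns products of
color-singlet hadrons, and the other color configurations are left to
numerical study. To exclude a deeply bound pentaquark one needs a lower bound.

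For baryons such bounds are classical. The inequality
$M_{QQQ}\ge\frac32M_{Q\bar Q}$~\cite{ART,Nussinov} was sharpened by treating
the motion of the subsystems in the manner of Hall and
Post~\cite{HallPost,BMRW}. The closest earlier work is Ref.~\cite{RVV}, which
applies these methods to tetraquarks and four-body molecules. For a
pentaquark, three color channels are coupled and several pairs repel each
other, and a decomposition into two-body problems loses the repulsion. We know
of no earlier bound of this kind for the full-heavy pentaquark. Here we obtain
one by decomposing the Hamiltonian into neutral \emph{four}-body problems,
which retain the repulsion.

Section~\ref{II} derives the inequalities, and Section~\ref{III} evaluates
them for charm and bottom. Section~\ref{IV} compares the results with the
literature and states their limits.

\section{Mass inequalities for full-charm and full-bottom
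pentaquarks}\label{II}

We consider four quarks, labeled $1,\dots,4$, and an antiquark, labeled $5$.
As in the contractions used in Ref.~\cite{Azizi}, $Q\bar Q$ annihilation is
omitted. With the rest masses subtracted, the Hamiltonian is
\begin{equation}
H=K+\sum_{i<j}g_{ij}\,v(r_{ij}),\qquad
g_{ij}=-\frac34\sum_{A=1}^8T_i^AT_j^A,\qquad
v(r)=-\frac ar+\sigma r .
\label{H}
\end{equation}
Here $K$ is the nonrelativistic kinetic energy in the center-of-mass frame,
$T_i^A$ are the color generators, and $a,\sigma\ge0$. All five masses equal
$m$ unless stated otherwise. For $\sigma=0$ and $a=\frac43\alpha_s$,
Eq.~(\ref{H}) is the leading-order Hamiltonian of weakly coupled
pNRQCD~\cite{pNRQCD,AGW}, which gives masses through order $\alpha_s^2m$. For
$\sigma>0$ it is the spin-independent part of the usual constituent model.

By an energy we mean the infimum of the expectation value over normalized,
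smooth, compactly supported wave functions. Keeping the center-of-mass kinetic
energy does not change this infimum. We write $E_5$ for the energy of $H$ on
color singlets, with no permutation symmetry imposed. A lower bound on $E_5$
therefore holds for Pauli-allowed states of every $J^P$.

The meson and baryon energies are $E_2(m)$ and $E_3(m)$. We also need the
energy $E_4(m_1,m_2;m_3,m_4)$ of an Abelian molecule with charges
$e_1=e_2=1$, $e_3=e_4=-1$ and potential $-\sum_{i<j}e_ie_jv(r_{ij})$. For four
equal masses we call it $E_4(m)$.

\medskip\noindent\emph{Removal of color.}
Let $\Psi$ be a color singlet. At fixed positions, the tensor
$\Psi^\dagger T_i^AT_j^B\Psi$ is invariant under the adjoint action of SU(3).
By Schur's lemma it is proportional to $\delta^{AB}$. This gives the
elementary identity
\begin{equation}
\Psi^\dagger g_{ij}\Psi=-3\,\Psi^\dagger\big(T_i^3T_j^3+T_i^8T_j^8\big)\Psi .
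\label{cartan}
\end{equation}
The operator on the right is diagonal when each particle is given a definite
color. Its eigenvalue is $-q_i\cdot q_j$, where $q=\sqrt3\,(T^3,T^8)$. The
vectors $q_r,q_g,q_b$ have unit length and mutual scalar products $-\frac12$,
and an antiquark carries the opposite vector. Denoting by $\Psi_\chi$ the
component with color assignment $\chi$, we have exactly
\begin{equation}
\langle\Psi|H|\Psi\rangle=\sum_\chi\Big\langle\Psi_\chi\Big|
K-\sum_{i<j}q_i\cdot q_j\,v(r_{ij})\Big|\Psi_\chi\Big\rangle .
\label{sumchi}
\end{equation}

A singlet has $\sum_iq_i=0$. Two of the quarks must therefore carry the color
conjugate to that of the antiquark, and the other two carry the remaining
colors. Up to relabeling, every assignment is $(r,r,g,b,\bar r)$. Hence $E_5$
is at least the energy of the single scalar Hamiltonian $K+U$, where
\begin{equation}
U=v_{15}+v_{25}-v_{12}+\tfrac12\big(v_{13}+v_{14}+v_{23}+v_{24}
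+v_{34}-v_{35}-v_{45}\big)
\end{equation}
and $v_{ij}=v(r_{ij})$.

\medskip\noindent\emph{Two molecules and a meson.}
The potential $U$ can be regrouped as
\begin{equation}
U=\tfrac12W_3+\tfrac12W_4+\tfrac12v_{34},\qquad
W_k=v_{15}+v_{25}+v_{1k}+v_{2k}-v_{12}-v_{5k}.
\label{split}
\end{equation}
Each $W_k$ is the potential of an Abelian molecule in which particles $1,2$
have one sign and particles $5,k$ have the other.

We divide the kinetic energy to match, using momentum shifts of the kind
introduced for baryons in Ref.~\cite{BMRW}. Let $\bm\rho_3$ and $\bm\rho_4$ be
the positions of quarks $3$ and $4$ relative to the center of mass of
particles $1,2,5$. Let $\bm p_3$ and $\bm p_4$ be the conjugate momenta, and
let $K_0$ be the internal kinetic energy of particles $1,2,5$. Then
\begin{equation}
K=K_0+\frac{\bm p_3^2+\bm p_4^2}{2m}+\frac{(\bm p_3+\bm p_4)^2}{6m}
=K_0+\frac{5(\bm p_3+\bm p_4)^2}{12m}+\frac{(\bm p_3-\bm p_4)^2}{4m}.
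\label{K}
\end{equation}
Choose $y>0$ and define $\nu$, $t$ and $\mu$ by
\begin{equation}
\nu=y+\tfrac13,\qquad \nu(1+t)^2=\tfrac{10}3,\qquad \mu=2-\nu(1-t)^2 ,
\label{par}
\end{equation}
with $t>-1$. We use only values of $y$ for which $\mu>0$. Set
\begin{align}
h_3&=K_0+\frac{\nu}{2m}(\bm p_3+t\bm p_4)^2+W_3,\nonumber\\
h_4&=K_0+\frac{\nu}{2m}(\bm p_4+t\bm p_3)^2+W_4,\\
h_{34}&=\frac{\mu}{4m}(\bm p_3-\bm p_4)^2+v_{34}.\nonumber
\end{align}
Comparing the coefficients of $(\bm p_3\pm\bm p_4)^2$ with Eq.~(\ref{K}) gives
the operator identity
\begin{equation}
K+U=\tfrac12\,(h_3+h_4+h_{34}).
\end{equation}

Since $W_3$ does not depend on $\bm\rho_4$, the momentum $\bm p_4$ commutes
with $h_3$. At fixed $\bm p_4$, the phase $e^{it\bm p_4\cdot\bm\rho_3}$
removes the shift. What remains is the internal Hamiltonian of a molecule
whose fourth particle has mass $m/y$, because $\nu/m=y/m+1/(3m)$. The same
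argument applies to $h_4$. The operator $h_{34}$ describes a meson with quark
mass $m/\mu$. We conclude that
\begin{equation}
\boxed{\;E_5\ \ge\ E_4(m,m;m,m/y)+\tfrac12E_2(m/\mu).\;}
\label{general}
\end{equation}
The derivation has not used the shape of $v$. We shall need two choices of
$y$:
\begin{equation}
y=1:\ \ \mu=\frac{8\sqrt{10}-20}{3},\qquad\qquad
y=\frac43:\ \ \mu=\frac{20\sqrt2-24}{3}.
\label{choices}
\end{equation}

\medskip\noindent\emph{The Coulomb molecule with unequal masses.}
Now take $\sigma=0$. We define $\varepsilon$ and a pure number $\gamma$ by
\begin{equation}
\varepsilon=-E_2(m)=\frac{ma^2}{4},\qquad E_4(m)=-\gamma\,\varepsilon .
\end{equation}
Thus $-\gamma/4$ is the ground-state energy of the positronium molecule
Ps$_2$ in hartree, and $\gamma\ge2$. We show that, for arbitrary masses,
\begin{equation}
E_4(m_1,m_2;m_3,m_4)\ \ge\ \frac14\sum_{i=1}^4E_4(m_i).
\label{refl}
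\end{equation}
The proof is a reflection-positivity argument in the spirit of
Refs.~\cite{Lieb,KLS}.

Divide the molecule into two neutral pairs $\mathcal A$ and $\mathcal B$, with
coordinates $X$ and $Y$, and keep the center-of-mass motion. The Hamiltonian
is real, and sums of products are dense in its form domain. It is therefore
enough to consider finite Schmidt sums
\begin{equation}
\Phi=\sum_ns_nf_n(X)u_n(Y),\qquad s_n>0,\qquad\sum_ns_n^2=1,
\end{equation}
where $\{f_n\}$ and $\{u_n\}$ are real, orthonormal, smooth and compactly
supported. Define
\begin{equation}
A_{nl}(\bm k)=\int dX\,f_nf_l\sum_{i\in\mathcal A}e_ie^{i\bm k\cdot\bm r_i},
\end{equation}
and define $B_{nl}(\bm k)$ in the same way from the $u_n$. The interaction
energy between the two pairs is
\begin{equation}
a\!\int\!\frac{d^3k}{2\pi^2k^2}\sum_{n,l}s_ns_lA_{nl}B_{nl}^*
\ \ge\ -\frac a2\!\int\!\frac{d^3k}{2\pi^2k^2}\sum_{n,l}s_ns_l
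\big(|A_{nl}|^2+|B_{nl}|^2\big).
\label{CS}
\end{equation}

Let $\bar{\mathcal A}$ be a copy of $\mathcal A$ with reversed charges, and
consider the normalized state $\Phi_{\mathcal A}=\sum_ns_nf_n(X)f_n(X')$ of
the molecule $\mathcal A\bar{\mathcal A}$. The $|A_{nl}|^2$ term in
Eq.~(\ref{CS}) is one half of the interaction energy between $\mathcal A$ and
$\bar{\mathcal A}$ in this state. Each of these two pairs has the same kinetic
and internal potential energy as $\mathcal A$ has in $\Phi$. The same holds
for $\mathcal B$, so
\begin{equation}
E_4(\mathcal{AB})\ge\tfrac12\big[E_4(\mathcal A\bar{\mathcal A})
+E_4(\mathcal B\bar{\mathcal B})\big].
\end{equation}
Apply this first with $\mathcal A=\{1,3\}$ and $\mathcal B=\{2,4\}$. Then
apply it to each resulting molecule, pairing every particle with its
conjugate. This proves Eq.~(\ref{refl}).

\medskip\noindent\emph{The heavy-quark limit.}
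For $y=\frac43$, Eq.~(\ref{refl}) gives
$E_4(m,m;m,\frac34m)\ge-\frac{15}{16}\gamma\varepsilon$. Also
$E_2(m/\mu)=-\varepsilon/\mu$. Equation~(\ref{general}) becomes
\begin{equation}
\boxed{\;E_5\ \ge\ -\left[\frac{15}{16}\,\gamma
+\frac{3(6+5\sqrt2)}{112}\right]\varepsilon .\;}
\label{coulomb}
\end{equation}
This inequality involves no numerical input. To evaluate it we use the Ps$_2$
energy, $-0.5160038$~hartree~\cite{Usukura,Puchalski}, which gives
$\gamma=2.064015$. The bracket is then $2.28513$. In what follows we use only
\begin{equation}
\gamma<2.0646,\qquad\text{which implies}\qquad E_5>-\tfrac{16}7\,\varepsilon .
\label{input}
\end{equation}
The status of this input is discussed in Section~\ref{III}.

Next we eliminate $\varepsilon$ in favor of the baryon mass. In a baryon
$g_{ij}=\frac12$. Take the standard trial function
$e^{-\beta(r_{12}+r_{23}+r_{31})}$, and write $r_{12}=x_1+x_2$ and cyclically.
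The integration weight on $x_i>0$ is $D\,e^{-4\beta(x_1+x_2+x_3)}$, with
$D=(x_1+x_2)(x_2+x_3)(x_3+x_1)$. The cosines of the three angles of the
triangle add up to $C=1+4x_1x_2x_3/D$.

In units where $4\beta=1$, the integrals of $D$, $D/r_{12}$ and $x_1x_2x_3$
against the exponential are $14$, $5$ and $1$. Hence
$\langle1/r_{12}\rangle=10\beta/7$ and $\langle C\rangle=9/7$. The kinetic
energy is $\beta^2(6+2\langle C\rangle)/(2m)$, so
\begin{equation}
E_3\le\min_\beta\left(\frac{30\beta^2}{7m}-\frac{15a\beta}{7}\right)
=-\frac{15}{14}\,\varepsilon .
\label{baryon}
\end{equation}
Together with Eq.~(\ref{input}), this gives
$\frac12E_3+\frac74E_2\le-\frac{16}7\varepsilon<E_5$.

For an upper bound, take compactly supported, rotationally invariant
approximations to the ground states of the spin-$\frac32$ baryon and the
spin-$0$ meson. Put them in a relative $S$ wave spread over separations
between $R$ and $2R$, and antisymmetrize in the quarks. This state has
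$J^P=\frac32^-$. For large $R$, the four terms produced by antisymmetrization
have disjoint supports, since the antiquark is near a different quark in each.
The interaction between two singlets has zero expectation value, and the
relative kinetic energy is $O(R^{-2})$. The energy therefore comes arbitrarily
close to $E_3+E_2$.

Let $M_P$ be the bottom of the $J^P=\frac32^-$ spectrum, and let
$M_\Omega=3m+E_3$ and $M_{Q\bar Q}=2m+E_2$. We have shown that
\begin{equation}
\boxed{\;\tfrac12M_\Omega+\tfrac74M_{Q\bar Q}\ <\ M_P\ \le\
M_\Omega+M_{Q\bar Q}.\;}
\label{main}
\end{equation}
The lower bound holds for every $J^P$. Equations~(\ref{input}) and
(\ref{baryon}) also give
\begin{equation}
M_P>\tfrac52M_{Q\bar Q}+\tfrac3{14}\,\varepsilon,\qquad
M_\Omega+M_{Q\bar Q}-M_P<\tfrac3{14}\,\varepsilon=\tfrac2{21}\,\alpha_s^2m .
\label{binding}
\end{equation}
The first relation is a pentaquark counterpart of
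$M_{QQQ}\ge\frac32M_{Q\bar Q}$. The second limits the binding energy to about
one fifth of that of the quarkonium.

The method also covers five arbitrary masses with a common coupling $a$. Let
$\varepsilon_i=m_ia^2/4$. In each term of Eq.~(\ref{sumchi}), use
Eq.~(\ref{split}) and give each of the three subsystems half the kinetic
energy of its particles. The two molecules are bounded by Eq.~(\ref{refl}).
The meson energy is at least
$-\frac12(\varepsilon_3+\varepsilon_4)\ge-\frac\gamma4(\varepsilon_3+\varepsilon_4)$.
Adding the three contributions gives $E_5\ge-\frac\gamma4\sum_i\varepsilon_i$.
For any flavor content, therefore,
\begin{equation}
M_P\ \ge\ \sum_{i=1}^5\left[\frac12M_{Q_i\bar Q_i}
-\frac{\gamma-2}{4}\,\varepsilon_i\right],\qquad
\frac{\gamma-2}{4}\simeq0.016 .
\end{equation}

\medskip\noindent\emph{Confinement.}
We return to equal masses and first take $a=0$. Averaging over unit vectors
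$\bm n$ gives $\bm p^2=3\,\overline{(\bm n\cdot\bm p)^2}$ and
$r=2\,\overline{|\bm n\cdot\bm r|}$. The Hamiltonian of the molecule is thus
an average over $\bm n$ of the one-dimensional operators
\begin{equation}
-\frac3{2m}\sum_i\frac{\partial^2}{\partial z_i^2}
-2\sigma\sum_{i<j}e_ie_j|z_i-z_j|,\qquad z_i=\bm n\cdot\bm r_i .
\end{equation}

Split the expectation value according to the ordering of the $z_i$. By
neutrality, the potential equals $2\sigma$ times the sum of the three gaps,
each weighted by the square of the total charge on its left. The two outer
gaps have weight one. Drop the middle gap and the kinetic energy of the two
inner particles, both of which are nonnegative.

Each outer particle then moves on a half-line in the potential $2\sigma z$,
with no boundary condition imposed. Its energy is at least the Neumann
eigenvalue $\zeta'(6\sigma^2/m)^{1/3}$, where $-\zeta'=-1.01879$ is the first
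zero of $\mathrm{Ai}'$. The meson energy is
$E_2(m)=\zeta(\sigma^2/m)^{1/3}$, where $-\zeta=-2.33811$ is the first zero of
$\mathrm{Ai}$. Equation~(\ref{general}) with $y=1$ gives
\begin{equation}
E_5\ge\left[2\cdot6^{1/3}\zeta'+\tfrac12\mu^{1/3}\zeta\right]
\left(\frac{\sigma^2}{m}\right)^{1/3}
\ge5.115\left(\frac{\sigma^2}{m}\right)^{1/3}.
\end{equation}

For general $a$ and $\sigma$, assign a fraction $\theta$ of $K$ to the Coulomb
term and the rest to the linear term. The two parts are the problems already
treated, with masses $m/\theta$ and $m/(1-\theta)$. For every $0<\theta<1$,
\begin{equation}
\boxed{\;E_5\ \ge\ -\frac{4ma^2}{7\theta}
+5.115\left[\frac{(1-\theta)\sigma^2}{m}\right]^{1/3}.\;}
\label{cornell}
\end{equation}

\medskip\noindent\emph{Constant and hyperfine terms.}
Constituent models add $-\Lambda+w(r)\,\bm\tau_i\cdot\bm\tau_j$ to $v$, where
$\bm\tau_i$ are the Pauli spin matrices. We assume $0\le w(r)\le w_0$. On
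singlets $\sum_{j\ne i}g_{ij}=1$ for each $i$, so the constant contributes
$-\frac52\Lambda$.

For a quark pair, $g_{ij}$ equals $\frac12$ on $\bar{\bm3}$ and $-\frac14$ on
$\bm6$. For a quark--antiquark pair, it equals $1$ on $\bm1$ and $-\frac18$ on
$\bm8$. The singlet condition gives $\sum_ig_{i5}=1$ and
$\sum_{i<j\le4}g_{ij}=\frac32$. The projectors onto these four
representations, summed over pairs, are therefore $4$, $2$, $\frac43$ and
$\frac83$ times the identity. Since $-3\le\bm\tau_i\cdot\bm\tau_j\le1$,
\begin{equation}
\sum_{i<j}g_{ij}\,w(r_{ij})\,\bm\tau_i\cdot\bm\tau_j\ \ge\
-w_0\left(\tfrac32\cdot4+\tfrac14\cdot2+3\cdot\tfrac43
+\tfrac18\cdot\tfrac83\right)=-\frac{65}6\,w_0 .
\label{hf}
\end{equation}

\section{Numerical Analyses}\label{III}

The inputs are collected in Table~\ref{tab:in}. All numbers below follow by
substitution into the formulas of Section~\ref{II}.

\begin{table}[h!]
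\begin{tabular}{|c|c|}
\hline\hline
Quantity & Value\\ \hline\hline
Ps$_2$ energy & $-0.5160038$~hartree~\cite{Usukura,Puchalski}\\
$M_{\eta_c},\ M_{J/\psi}$ & $2984.1,\ 3096.9$~MeV~\cite{PDG}\\
$M_{\eta_b},\ M_{\Upsilon}$ & $9398.7,\ 9460.4$~MeV~\cite{PDG}\\
$M_{\Omega_{ccc}},\ M_{\Omega_{bbb}}$ (lattice) &
$4793$~MeV~\cite{Dhindsa}, $14366$~MeV~\cite{Brown}\\ \hline
AL1~\cite{AL1,Song}: $a,\ \sigma,\ \Lambda$ &
$0.5069,\ 0.1653~\mathrm{GeV}^2,\ 0.8321$~GeV\\
$m_c,\ m_b$ & $1.836,\ 5.227$~GeV\\
$\kappa',\ A,\ B$ & $1.8609,\ 1.6553~\mathrm{GeV}^{B-1},\ 0.2204$\\
\hline\hline
\end{tabular}
\caption{Central values of the inputs.}\label{tab:in}
\end{table}

The Ps$_2$ energy comes from variational calculations. It is not a certified
lower bound, so Eq.~(\ref{input}) and its consequences rely on their
convergence. They require only that the exact energy exceed
$-0.51615$~hartree. The margin of $1.4\times10^{-4}$ is more than a thousand
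times the difference between the independent results of
Refs.~\cite{Usukura,Puchalski}. The weaker statement
$M_P>\frac52M_{Q\bar Q}$ needs only $\gamma<2.29$. It would survive even if
Ps$_2$ were four times more strongly bound than it is found to be.

The baryon trial function loses very little, since $\frac{15}{14}=1.0714$
while the Monte Carlo result is $E_3/E_2=1.0717(1)$~\cite{AW}. In the
heavy-quark limit, the lowest pentaquark energy thus lies between
$-2.286\,\varepsilon$ and $-2.071\,\varepsilon$. It is fixed to within
$\pm5\%$.

Equation~(\ref{main}) contains neither the quark mass nor the coupling, so
hadron masses can be inserted directly. The results are shown in
Table~\ref{tab:out}. At the physical quark masses these are leading-order
estimates, because terms beyond order $\alpha_s^2m$ are not controlled. The
pseudoscalar and vector quarkonia are degenerate at this order. We therefore
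give the result for both the spin average and the pseudoscalar mass, and the
difference indicates the size of the spin corrections. The lattice
uncertainties, of about $10$--$20$~MeV, are smaller.

\begin{table}[h!]
\begin{tabular}{|l|c|c|}
\hline\hline
 & $cccc\bar c$ (MeV) & $bbbb\bar b$ (MeV)\\ \hline\hline
Eq.~(\ref{main}), spin-averaged quarkonium & $7767$--$7862$ & $23712$--$23811$\\
Eq.~(\ref{main}), pseudoscalar quarkonium & $7619$--$7777$ & $23631$--$23765$\\
\hline
AL1 without hyperfine term & $>7570$ & $>23620$\\
Complete AL1 Hamiltonian & --- & $>23440$\\ \hline
QCD sum rule~\cite{Azizi} & $7628\pm112$ & $21982\pm144$\\
\hline\hline
\end{tabular}
\caption{Mass of the lowest $J^P=\frac32^-$ level. The first two rows are
leading-order estimates. The next two are bounds for the stated Hamiltonians
and hold for every $J^P$.}\label{tab:out}
\end{table}

The AL1 bounds do not rely on weak coupling. For bottom,
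$5m-\frac52\Lambda=24.0548$~GeV, $4ma^2/7=0.76747$~GeV and
$(\sigma^2/m)^{1/3}=0.17355$~GeV. Equation~(\ref{cornell}) with $\theta=0.85$
gives $E_5\ge-0.4313$~GeV, and hence $M_P>23.62$~GeV without the hyperfine
term. For charm, the three numbers are $7.0998$, $0.26957$ and $0.24597$~GeV.
With $\theta=0.6$ we find $E_5\ge0.477$~GeV and $M_P>7.57$~GeV.

The AL1 hyperfine function is
\begin{equation}
w(r)=w_0\,e^{-r^2/r_0^2},\qquad
w_0=\frac{2\kappa'}{3\sqrt\pi\,m^2r_0^3},\qquad r_0=Am^{-B}.
\end{equation}
For bottom, $r_0=1.1497~\mathrm{GeV}^{-1}$ and $w_0=0.01686$~GeV. By
Eq.~(\ref{hf}), this term lowers the mass by at most $0.183$~GeV. Every
color-singlet state of the complete AL1 Hamiltonian therefore obeys
\begin{equation}
M(bbbb\bar b)>23.44~\mathrm{GeV}.
\label{AL1b}
\end{equation}
For charm, Eq.~(\ref{hf}) is too crude to give a useful bound.

\section{Summary and conclusion}\label{IV}

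We have derived lower bounds on the masses of full-heavy pentaquarks that
include all color channels and make no assumption about the wave function. In
the heavy-quark limit they confine the lowest $\frac32^-$ level to the
interval in Eq.~(\ref{main}). For both charm and bottom, this interval is
about $100$~MeV wide when spin-averaged masses are used.

The full-bottom masses $21982\pm144$~MeV of Ref.~\cite{Azizi} and
$21.60^{+0.73}_{-0.22}$~GeV of Ref.~\cite{Zhang} are incompatible with these
bounds. By Eq.~(\ref{binding}), a binding energy of $1.8$~GeV at
$m\simeq4.8$~GeV would require $\alpha_s\gtrsim2$. Equation~(\ref{AL1b}) shows
that the confining and hyperfine forces of a realistic model cannot supply it
either.

The discrepancy can be traced to the continuum threshold. For a nonnegative
spectral density, the Borel ratio cannot exceed $s_0$. The choice
$s_0\le500~\mathrm{GeV}^2$ in Ref.~\cite{Azizi} thus forces a mass below
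$22.4$~GeV. According to Eq.~(\ref{AL1b}), the five-quark spectrum of the AL1
model begins above $549~\mathrm{GeV}^2$, beyond the whole duality interval.
The model has no state to which the extracted mass and current coupling could
belong.

The full-bottom masses $23748$--$23752$~MeV of Ref.~\cite{Yan} and
$23775$~MeV of Ref.~\cite{An} satisfy our lower bounds. So do the threshold
energies found in Refs.~\cite{AGW,Song}. For the leading-order pNRQCD and AL1
Hamiltonians used there, the variational results are now accompanied by
limits from below. For charm, the value $7628\pm112$~MeV is at the lower edge
of our estimates, and we cannot exclude it once spin effects are allowed for.

The inequalities are statements about the Hamiltonians specified above. They
apply to QCD at leading order in the heavy-quark limit, and they are not a
proof in full QCD at the physical quark masses. They do not determine current
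couplings or locate resonances above threshold. They also leave room for a
shallow bound state, with binding energy below $\frac2{21}\alpha_s^2m$.
Searches for a full-bottom pentaquark should therefore concentrate on masses
near or above the $\Omega_{bbb}\eta_b$ threshold at about $23.8$~GeV.

\begin{thebibliography}{99}
\bibitem{Belle} S.~K.~Choi \emph{et al.} (Belle), Phys. Rev. Lett.
\textbf{91}, 262001 (2003).
\bibitem{LHCbP} R.~Aaij \emph{et al.} (LHCb), Phys. Rev. Lett. \textbf{115},
072001 (2015); \textbf{122}, 222001 (2019).
\bibitem{LHCbT} R.~Aaij \emph{et al.} (LHCb), Sci. Bull. \textbf{65}, 1983
(2020).
\bibitem{Azizi} K.~Azizi, Y.~Sarac and H.~Sundu, \emph{Investigation of
full-charm and full-bottom pentaquark states}, arXiv:2402.19440.
\bibitem{Zhang} J.~R.~Zhang, Phys. Rev. D \textbf{103}, 074016 (2021).
\bibitem{Wang} Z.~G.~Wang, Nucl. Phys. B \textbf{973}, 115579 (2021).
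\bibitem{Ozdem} U.~\"Ozdem, \emph{Heavy-quark spin symmetry and Pauli
exclusion in pentaquarks with three to five heavy quarks}, arXiv:2611.12318.
\bibitem{An} H.~T.~An \emph{et al.}, \emph{Fully heavy pentaquarks},
arXiv:2012.12459.
\bibitem{Yan} Y.~Yan \emph{et al.}, \emph{Fully heavy pentaquarks in quark
models}, arXiv:2110.10853.
\bibitem{Liang} Z.~B.~Liang \emph{et al.}, \emph{All-heavy pentaquarks},
arXiv:2402.17974.
\bibitem{Gordillo} M.~C.~Gordillo \emph{et al.}, \emph{A diffusion Monte Carlo
calculation of fully heavy pentaquarks}, arXiv:2409.04130.
\bibitem{AGW} B.~Assi, A.~V.~Grebe and M.~L.~Wagman, \emph{Baryon-baryon,
meson-meson, and meson-baryon interactions in nonrelativistic QCD},
arXiv:2508.10090.
\bibitem{Song} J.~Z.~Song, W.~L.~Wu and S.~L.~Zhu, \emph{Landscape of
pentaquark bound states with neural-network Variational Monte Carlo},
arXiv:2609.32624.
\bibitem{ART} J.~P.~Ader, J.~M.~Richard and P.~Taxil, Phys. Rev. D
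\textbf{25}, 2370 (1982).
\bibitem{Nussinov} S.~Nussinov, Phys. Rev. Lett. \textbf{51}, 2081 (1983).
\bibitem{HallPost} R.~L.~Hall and H.~R.~Post, Proc. Phys. Soc. \textbf{90},
381 (1967).
\bibitem{BMRW} J.~L.~Basdevant, A.~Martin, J.~M.~Richard and T.~T.~Wu, Nucl.
Phys. B \textbf{393}, 111 (1993).
\bibitem{RVV} J.~M.~Richard, A.~Valcarce and J.~Vijande, \emph{Hall--Post
inequalities: review and application to molecules and tetraquarks},
arXiv:1910.08295.
\bibitem{pNRQCD} N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Rev. Mod.
Phys. \textbf{77}, 1423 (2005).
\bibitem{Lieb} E.~H.~Lieb, Phys. Rev. Lett. \textbf{54}, 1987 (1985).
\bibitem{KLS} T.~Kennedy, E.~H.~Lieb and B.~S.~Shastry, J. Stat. Phys.
\textbf{53}, 1019 (1988).
\bibitem{Usukura} J.~Usukura, K.~Varga and Y.~Suzuki, Phys. Rev. A
\textbf{58}, 1918 (1998), arXiv:physics/9804023.
\bibitem{Puchalski} M.~Puchalski and A.~Czarnecki, Phys. Rev. Lett.
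\textbf{101}, 183001 (2008), arXiv:0810.0013.
\bibitem{PDG} S.~Navas \emph{et al.} (Particle Data Group), Phys. Rev. D
\textbf{110}, 030001 (2024).
\bibitem{Dhindsa} N.~S.~Dhindsa \emph{et al.}, \emph{Precise study of triply
charmed baryons $\Omega_{ccc}$}, arXiv:2411.12729.
\bibitem{Brown} Z.~S.~Brown, W.~Detmold, S.~Meinel and K.~Orginos, Phys. Rev.
D \textbf{90}, 094507 (2014), arXiv:1409.0497.
\bibitem{AL1} C.~Semay and B.~Silvestre-Brac, Z. Phys. C \textbf{61}, 271
(1994); B.~Silvestre-Brac, Few-Body Syst. \textbf{20}, 1 (1996).
\bibitem{AW} B.~Assi and M.~L.~Wagman, \emph{Baryons, multi-hadron systems,
and composite dark matter in non-relativistic QCD}, arXiv:2305.01685.
\end{thebibliography}

\end{document}
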